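\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Stable relative equilibria with a dominant mass:\\ Maxwell's threshold for arbitrary satellites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maxwell showed that a ring of $n$ equal satellites is stable when the central mass exceeds a constant times $n^2$ times their total mass. We prove that, up to a power of $\log n$, the same condition guarantees a spectrally stable relative equilibrium of the planar Newtonian problem for \emph{arbitrary} satellite masses. There are in fact $(n!)^{1-o(1)}$ such equilibria. Each is a local minimum of the potential at fixed moment of inertia, and is linearly stable if the minimum is non-degenerate. The exponent $2$ cannot be lowered. This is a converse of Moeckel's dominant mass conjecture, uniform in the masses and in the number of bodies. The proof rests on a priori estimates for chains of bodies of very different sizes and on a recursive choice of their cyclic order.
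\end{abstract}

\section*{Introduction and main results}

Consider $1+n$ bodies in the plane, $n\ge2$, with positive masses $m_0,m_1,\dots,m_n$, moving under the Newtonian potential
\[
U(q)=\sum_{0\le i<j\le n}\frac{m_im_j}{r_{ij}},\qquad r_{ij}=|q_i-q_j| .
\]
We call the bodies $1,\dots,n$ \emph{satellites}. A \emph{relative equilibrium} is a solution which rotates rigidly about the centre of mass. It is \emph{spectrally stable} if the eigenvalues of the linearised equations in the rotating frame are purely imaginary. It is \emph{linearly stable} if, moreover, the part of these equations not accounted for by the symmetries is invertible and diagonalisable.

For three bodies the question of stability has a classical answer: Lagrange's triangle is linearly stable when $27(m_0m_1+m_0m_2+m_1m_2)<(m_0+m_1+m_2)^2$ \cite{Gas}. Barutello, Jadanza and Portaluri \cite{BJP16} study the analogous criterion for homogeneous and logarithmic potentials together with the Morse index of the orbit, and read it as an instance of the principle that a dominant mass brings stability. Moeckel's conjecture \cite[Problem~15]{ACS} says that a dominant mass is \emph{necessary} for linear stability; it has recently been proved for four bodies by Hu and Wu \cite{HW}.

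We are concerned with \emph{sufficiency}. No degree of dominance makes all relative equilibria stable, since the collinear ones never are. The question is therefore one of existence: how large must $m_0$ be, compared with $m_1+\dots+m_n$, for a stable relative equilibrium to exist, whatever the masses of the satellites?

For equal satellites there is Maxwell's ring \cite{Max}, which for large $n$ is stable when this ratio exceeds about $0.435\,n^2$; see \cite{Moe94,Rob00} for rigorous treatments. Our main result is that essentially the same ratio suffices for all masses. Throughout the paper
\[
\Lambda:=2+\log n .
\]

\begin{teoA}
There is an absolute constant $C$ such that, for every $n\ge2$ and all positive masses satisfying
\[
m_0\ \ge\ \Lambda^{C}\,n^2\,(m_1+\dots+m_n),
\]
there exists a spectrally stable relative equilibrium. More precisely, there are at least $n!\,\Lambda^{-Cn}$ of them, with pairwise different cyclic orders of the satellites around the body $0$. Each is a local minimum of $U$ at fixed moment of inertia, and is linearly stable if this minimum is non-degenerate modulo rotations.
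\end{teoA}

In particular, any $n$ satellites of masses at most $m_0/(\Lambda^Cn^3)$ can be placed in a spectrally stable relative equilibrium. No lower bound is imposed on the masses or on their ratios.

The exponent in Theorem~A is the right one. This follows from a short argument based on Roberts' trace inequality \cite{Rob99}.

\begin{teoB}
There is an absolute constant $c>0$ with the following property. If the satellites have equal masses, $m_0\ge m_1+\dots+m_n$, and some relative equilibrium is spectrally stable, then $m_0\ge c\,\Lambda^{-3}n^2(m_1+\dots+m_n)$.
\end{teoB}

Let $\rho(n)$ be the infimum of the numbers $\rho\ge1$ such that all masses with $m_0\ge\rho\,(m_1+\dots+m_n)$ admit a spectrally stable relative equilibrium. The two theorems determine it up to logarithms:
\[
c\,\Lambda^{-3}n^2\le\rho(n)\le\Lambda^Cn^2 .
\]

Let us compare Theorem~A with earlier work. The closest result is Moeckel's \cite{Moe94}. He takes satellites of masses $\eps\mu_1,\dots,\eps\mu_n$, with $n$ and the $\mu_j$ fixed, and considers families of relative equilibria which converge as $\eps\to0$ to a non-degenerate critical point of the limit potential of Hall \cite{Hal}. Such a family is linearly stable for small $\eps$ exactly when the critical point is a local minimum. The admissible range of $\eps$ depends on the $\mu_j$ and is not estimated. The limit problem was studied further in \cite{SY,RS}, and for rings with two kinds of satellites in \cite{Xu}. Configurations containing clusters of small masses were constructed by continuation in \cite{Xia,Moe97}. To our knowledge, no threshold valid for all satellite masses was available for general $n$. As for the Morse index of the configuration, an odd index implies instability \cite{HS,BJP14}, while index two appears to be compatible with stability (see the discussion of Seamons' example in \cite{GPW}). The configurations of Theorem~A have index zero.

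We also point out what is not proved here. Theorem~A says nothing about the necessity of a dominant mass. At a degenerate minimum we obtain spectral stability only, and we do not know whether non-degeneracy holds for generic masses. The power of the logarithm is far from optimal.

The difficulty is that light satellites do not spread along the orbit. They gather in the potential wells made by heavier ones, and this may happen on as many as $n$ different scales. Stability follows once the tidal field $\sum_jm_jr_{ij}^{-3}$ exerted on each satellite by the others is small, so this is the quantity to be controlled. The following computation serves as a guide. A body at the bottom of a well $by^2/2$ creates, for much lighter bodies, two wells of stiffness $3b$. Arranging a rapidly decreasing sequence of masses monotonically thus costs a factor $3^n$, whereas arranging it along a balanced binary tree costs $3^{\log_2n}<n^2$. At the other extreme, $n$ comparable masses cost about $n^2$ in any order. The main work is to show that every set of masses can be decomposed so as to combine these two cases with only a logarithmic loss.

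In Section~\ref{sec:crit} we reduce stability to a bound on the tidal field at a local minimum. We do so by counting zeros of the eigenvalues of a Hermitian pencil, a standard device used for the regular polygon in \cite{GI}. Section~\ref{sec:chains} contains the a priori estimates. They use the cancellation of the internal forces of a cluster, as do the bounds on central configurations in \cite{MZ}. The cyclic order is chosen in Section~\ref{sec:order} and the local minimum is constructed in Section~\ref{sec:var}. Section~\ref{sec:proofs} completes the proofs. Appendix~\ref{app} collects elementary facts on the pair interaction.

The letters $C,c$ denote positive absolute constants, which may change from line to line; numbered constants are fixed. Since $\Lambda\ge2$, every absolute constant is at most $\Lambda^C$.

\section{Relative equilibria and a criterion for stability}\label{sec:crit}

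\subsection{Relative equilibria and central configurations}

Put $\mu=m_1+\dots+m_n$ and normalise the masses so that $m_0+\mu=1$. Let $X=\{x\in(\R^2)^{1+n}:\sum m_ix_i=0\}$, with scalar product $\langle x,x'\rangle=\sum m_i\,x_i\cdot x_i'$, and let $J$ be the rotation by $\pi/2$ acting on each factor. After rescaling, and reflecting if necessary, a relative equilibrium has angular velocity $1$. In the rotating frame Newton's equations read $\ddot q+2J\dot q=\nabla F(q)$, where
\begin{equation}\label{eq:F}
F(q)=U(q)+\tfrac12\langle q,q\rangle=\sum_{0\le i<j\le n}m_im_j\,\phi(r_{ij}),\qquad \phi(r)=\frac1r+\frac{r^2}2 .
\end{equation}
Relative equilibria thus correspond to critical points of $F$, the \emph{central configurations}. A local minimum of $F$ is a local minimum of $U$ at fixed moment of inertia $\langle q,q\rangle$.

Let $H$ be the Hessian of $F$ at a central configuration $q$, regarded as a symmetric operator on $X$. The linearised equation is
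\begin{equation}\label{eq:lin}
\ddot x+2J\dot x=Hx ,
\end{equation}
a first-order system of dimension $4n$. Since $Hq=3q$ and $HJq=0$, the plane spanned by $q$ and $Jq$ is invariant and contributes the eigenvalues $0,0,\pm i$. The restriction of \eqref{eq:lin} to its orthogonal complement, of dimension $4n-4$, is the \emph{essential part}. Linear stability means that the essential part is diagonalisable with non-zero purely imaginary eigenvalues. The configuration is \emph{non-degenerate} if $\ker H=\R Jq$.

\subsection{Stability of local minima}

\begin{prop}\label{prop:crit}
There is an absolute constant $\eps_0>0$ with the following property. Let $q$ be a central configuration with $H\ge0$, and suppose that
\[
\mu\le\eps_0,\qquad |r_{0i}-1|\le\eps_0,\qquad \sum_{j\ge1,\ j\ne i}m_jr_{ij}^{-3}\le\eps_0\qquad(1\le i\le n).
\]
Then the relative equilibrium is spectrally stable. If $q$ is non-degenerate, it is linearly stable.
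\end{prop}

\begin{proof}
The function $e^{i\nu t}x$ solves \eqref{eq:lin} if and only if $P(\nu)x=0$, where $P(\nu)=\nu^2-2i\nu J+H$. For real $\nu$ this operator is Hermitian on the complexification of $X$. Its eigenvalues $\lambda_1(\nu)\le\dots\le\lambda_{2n}(\nu)$ are continuous even functions of $\nu$, positive for large $|\nu|$.

We claim that $\lambda_n(1/2)<0$. Use the coordinates $\xi_j=x_j-x_0$ and put $\|\xi\|^2=\sum m_j|\xi_j|^2$. Then
\[
\langle x,x\rangle=\|\xi\|^2-\Big|\sum m_j\xi_j\Big|^2,\qquad \Big|\sum m_j\xi_j\Big|^2\le\mu\|\xi\|^2 .
\]
In the radial and tangential directions, the Hessian of $z\mapsto\phi(|z|)$ is $\diag(1+2|z|^{-3},\,1-|z|^{-3})$. Hence the pairs of satellites in \eqref{eq:F} contribute to $\langle Hx,x\rangle$ at most
\[
\sum_{1\le i<j}m_im_j(1+2r_{ij}^{-3})\cdot2(|\xi_i|^2+|\xi_j|^2)\le6\eps_0\|\xi\|^2
\]
in absolute value. Writing each $\xi_j$ in the radial and tangential frame of $q_j-q_0$, we obtain
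\[
\Big|\langle P(1/2)x,x\rangle-\sum_jm_j\,\xi_j^*P_0\,\xi_j\Big|\le C\eps_0\|\xi\|^2,\qquad P_0=\begin{pmatrix}13/4&i\\-i&1/4\end{pmatrix}.
\]
As $\det P_0<0$, the form $P(1/2)$ is negative definite on a subspace of dimension $n$ if $\eps_0$ is small. This proves the claim.

Replace $H$ by $H+\eps$ with $\eps>0$ small. Each of $\lambda_1,\dots,\lambda_n$ is then positive at $0$ and negative at $\pm1/2$. So it vanishes in each of the four intervals into which $0,\pm1/2$ cut the real line. This gives $4n$ purely imaginary eigenvalues, counted with geometric multiplicity, which is all of them. Letting $\eps\to0$ proves spectral stability.

If $q$ is non-degenerate, then $\lambda_2(0)>0$. The same count for $H$ itself gives non-zero purely imaginary eigenvalues of total geometric multiplicity at least $4n-2$. At least $4n-4$ of them belong to the essential part, which proves linear stability.
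\end{proof}

\section{Confined chains}\label{sec:chains}

Along the orbit, the equations for a central configuration say that the satellites behave like particles on a line which repel each other with an approximately inverse-square force and are held together by a smooth field. We now study such systems. Fix $\delta=10^{-3}$.

\subsection{Chains and their cost}

\begin{defn}
A \emph{chain} consists of an increasing sequence of points $y_i\in\R$, indexed by consecutive integers, of masses $m_i>0$, and of numbers $f_{ij}=-f_{ji}$ such that, with $d_{ij}=|y_i-y_j|$,
\begin{align}
1-\delta\le f_{ij}\,d_{ij}^2&\le1+\delta &&(i>j),\label{K1}\\
|f_{i+1,j}-f_{ij}|&\le\frac{2(1+\delta)\,d_{i,i+1}}{\min(d_{ij},d_{i+1,j})^3} &&(j\ne i,i+1).\label{K2}
\end{align}
A chain is either \emph{finite}, with at most $n$ bodies, or \emph{periodic}, with $i\in\Z$, $y_{i+n}=y_i+2\pi$ and $m_{i+n}=m_i$. We write $M$ for its total mass, or for the mass of one period, and put
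\[
a_i=\sum_{j\ne i}m_jf_{ij},\qquad s_i=\sum_{j\ne i}m_jd_{ij}^{-3}.
\]
For $b>0$, the chain is \emph{$b$-confined} if $a_{i+1}-a_i\le b\,d_{i,i+1}$ for all $i$. In the periodic case we also require $b\ge M$.
\end{defn}

These notions are invariant under translations and reflections of the line.

\begin{defn}
Let $S$ be an ordered list of at most $n$ masses. Its \emph{cost} $\kappa(S)$ is the supremum of $(b+s_i)/b$ over all $b$, all finite $b$-confined chains carrying these masses in this order, and all $i$. The empty list has cost $1$. The cost of a cyclic order of $n$ masses is defined in the same way with periodic chains.
\end{defn}

\begin{lem}\label{lem:restr}
Let $S$ be a list of at most $n$ consecutive bodies of a $b$-confined chain. Put
\[
\tau(S)=\sum_{k\notin S}m_k\big(\min_{i\in S}d_{ik}\big)^{-3}.
\]
Then $b+s_i\le\kappa(S)\big(b+2(1+\delta)\tau(S)\big)$ for all $i\in S$.
\end{lem}

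\begin{proof}
By \eqref{K2}, the chain formed by $S$ alone is $b'$-confined with $b'=b+2(1+\delta)\tau(S)$. If $s_i'$ is the sum $s_i$ computed in that chain, then $b+s_i\le b+\tau(S)+s_i'\le b'+s_i'\le\kappa(S)b'$.
\end{proof}

\subsection{The distance from a body to its neighbours}

Consider a $b$-confined chain and put $R=(M/b)^{1/3}$. In the periodic case $R\le1$. In both cases, therefore, an interval of length $3R$ contains at most $n$ bodies, of total mass at most $M$, and
\begin{equation}\label{eq:far}
\sum_{j:\ d_{ij}>R}m_jd_{ij}^{-2}\le CM/R^2\qquad\text{for all } i .
\end{equation}

\begin{lem}\label{lem:field}
There is an absolute constant $C_0\ge1$ such that every body $l$ satisfies
\[
m_l\sum_{k\ne l}m_kd_{lk}^{-2}\le\Pi:=C_0\Lambda^2M^2/R^2 .
\]
\end{lem}

\begin{proof}
At a point $y$ not occupied by a body, define the \emph{pressure}
\[
p(y)=\sum_{y_j<y<y_i,\ d_{ij}\le R}m_im_jf_{ij}.
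\]
Let $\tilde a_i$ be the part of the sum $a_i$ with $d_{ij}\le R$. By antisymmetry,
\begin{equation}\label{eq:jump}
p(y')-p(y)=-\sum_{y<y_i<y'}m_i\tilde a_i\qquad(y<y').
\end{equation}

Every interval of length $R$ contains a point where $p\le p_0:=C\Lambda^2M^2/R^2$. Indeed, remove from it the points within distance $R/(4n)$ of a body. The remaining set has measure at least $R/2$, and the integral over it of
\[
\Sigma(y)=\sum_{|y-y_j|\le R}\frac{m_j}{|y-y_j|}
\]
is at most $2M\log(4n)\le2M\Lambda$. So $\Sigma(y)\le4M\Lambda/R$ somewhere. Since $d_{ij}^2\ge4(y-y_j)(y_i-y)$ for $y_j<y<y_i$, we have $p(y)\le\Sigma(y)^2$.

Now suppose that $p(y)>p_0$. Choose $y^-\in(y-R,y)$ and $y^+\in(y,y+R)$ with $p(y^\pm)\le p_0$. The intervals $(y^-,y)$ and $(y,y^+)$ both contain bodies. Let $M^-,M^+$ be their total masses and $\bar a^-,\bar a^+$ the corresponding mass-weighted averages of $\tilde a_i$. By \eqref{eq:jump}, confinement and \eqref{eq:far},
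\[
\frac{p(y)-p_0}{M}\le\frac{p(y)-p(y^-)}{M^-}+\frac{p(y)-p(y^+)}{M^+}=\bar a^+-\bar a^-\le2bR+\frac{CM}{R^2}\le\frac{CM}{R^2}.
\]
Hence $p\le C\Lambda^2M^2/R^2$ everywhere. The values of $p$ immediately to the left and to the right of $y_l$ bound the terms with $d_{lk}\le R$, and \eqref{eq:far} bounds the others.
\end{proof}

Lemma~\ref{lem:field} allows a very light body to come very close to $l$. To exclude this, we balance the forces on a whole group of neighbours of $l$. Put $y_l=0$, let $y>0$ be unoccupied, and suppose that the bodies in $(0,y)$ have total mass $M(y)>0$. Each of them satisfies $a_i\le a_l+by$. We average this inequality with weights $m_i$. The mutual forces of these bodies cancel, and the bodies to the left of $l$ give positive terms. Therefore
\begin{equation}\label{eq:balance}
(1-\delta)\frac{m_l}{y^2}\le a_l+by+\frac{1+\delta}{M(y)}\sum_{0<y_i<y<y_k}\frac{m_im_k}{d_{ik}^2}.
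\end{equation}
The next lemma provides a point $y$ at which the last term is small.

\begin{lem}\label{lem:window}
Let $z_1<\dots<z_N$, $N\le n$, carry positive masses $m_i$ of sum at most $\omega$, and put $M(y)=\sum_{z_i<y}m_i$. For every $w>0$ there is an unoccupied point $y\in(z_1,z_1+w)$ such that
\[
\frac1{M(y)}\sum_{z_i<y<z_k}\frac{m_im_k}{(z_k-z_i)^2}\le\frac{C\Lambda^3\omega}{w^2}.
\]
\end{lem}

\begin{proof}
Call a point \emph{free} if its distance from every $z_i$ is at least $w/(16n)$. The points which are not free have measure at most $w/8$. Let $\omega_0$ be the mass in $[z_1,z_1+w/2]$.

If $\omega_0\le\omega/n^2$, take a free point $y\in(z_1,z_1+w/4)$. The left-hand side is at most
\[
\sum_{z_k>y}\frac{m_k}{(z_k-y)^2}\le\omega_0\Big(\frac{16n}w\Big)^2+\omega\Big(\frac4w\Big)^2\le\frac{C\omega}{w^2}.
\]

If $\omega_0>\omega/n^2$, let $E$ be the set of free points of $(z_1+w/2,z_1+w)$. Its measure is at least $3w/8$, and $\int_E|y-z_i|^{-1}dy\le C\Lambda$ for every $i$. Put
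\[
g_-(y)=\frac1{M(y)}\sum_{z_i<y}\frac{m_i}{y-z_i},\qquad g_+(y)=\sum_{z_k>y}\frac{m_k}{z_k-y}.
\]
If $y\in E$ and $y>z_i$, then $M(y)\ge\max(\omega_0,m_1+\dots+m_i)$. Moreover
\[
\sum_i\frac{m_i}{\max(\omega_0,m_1+\dots+m_i)}\le\int_0^\omega\frac{dt}{\max(\omega_0,t)}=1+\log\frac{\omega}{\omega_0}\le2\Lambda .
\]
Hence $\int_Eg_-\le C\Lambda^2$ and $\int_Eg_+\le C\Lambda\omega$. By Chebyshev's inequality there is $y\in E$ with $g_-(y)\le C\Lambda^2/w$ and $g_+(y)\le C\Lambda\omega/w$. The left-hand side in the statement is at most $g_-(y)g_+(y)$.
\end{proof}

\begin{lem}\label{lem:excl}
In a $b$-confined chain, every body other than $l$ is at distance at least $c\,\Lambda^{-3/2}m_l/\sqrt\Pi$ from $l$.
\end{lem}

\begin{proof}
Put $\varrho=m_l/\sqrt\Pi$. By Lemma~\ref{lem:field},
\begin{equation}\label{eq:rho}
\sum_{k\ne l}m_kd_{lk}^{-2}\le m_l/\varrho^2 .
\end{equation}
Also $\varrho\le R$ and $b\varrho\le M/R^2\le\Pi/m_l=m_l/\varrho^2$. Let $x$ be the distance from $l$ to the nearest body. We may assume that $y_l=0$, that this body lies to the right, and that $x\le\varrho/4$.

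By \eqref{eq:rho}, the bodies in $(0,4x]$ have total mass at most $\omega=16x^2m_l/\varrho^2$. Apply Lemma~\ref{lem:window} to them with $w=x$, and use the resulting $y\in(x,2x)$ in \eqref{eq:balance}. The terms with $y_k\le4x$ contribute at most $C\Lambda^3m_l/\varrho^2$. For $y_k>4x$ we have $d_{ik}\ge y_k/2$, so these terms contribute at most $Cm_l/\varrho^2$, by \eqref{eq:rho}. The same bound holds for $a_l+by$. Thus $m_l/x^2\le C\Lambda^3m_l/\varrho^2$.
\end{proof}

\subsection{Two splitting estimates}

A non-empty set $\Gamma$ of members of a list, or of a cyclic order, cuts the other members into lists, possibly empty, which we call the \emph{gaps} of $\Gamma$. There are $|\Gamma|+1$ gaps in a list and $|\Gamma|$ in a cyclic order.

\begin{prop}\label{prop:split}
There is an absolute constant $C_1$ with the following property. Suppose that a list or a cyclic order has total mass $M$, and that all members of $\Gamma$ have mass at least $m$. Then its cost is at most
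\[
\Lambda^{C_1}(M/m)^2\max_S\kappa(S),
\]
where $S$ runs over the gaps of $\Gamma$. In particular, the cost is at most $\Lambda^{C_1}(M/m_{\min})^2$, where $m_{\min}$ is the smallest mass.
\end{prop}

\begin{proof}
Consider a $b$-confined chain. For $l\in\Gamma$ let $x_l$ be the distance from $l$ to the nearest body. Lemmas~\ref{lem:field} and~\ref{lem:excl}, together with $M/R^3=b$, give
\[
s_l+\frac{m_l}{x_l^3}\le\frac{\Pi}{m_lx_l}+\frac{m_l}{x_l^3}\le C\Lambda^{9/2}\frac{\Pi^{3/2}}{m_l^2}\le C\Lambda^{15/2}\Big(\frac Mm\Big)^2b .
\]
This handles the members of $\Gamma$. Let $S$ be a non-empty gap and let $l\in\Gamma$ be adjacent to it. A body on the far side of $l$ is farther from $S$ than from $l$. Hence $l$ and all such bodies contribute at most $s_l+m_l/x_l^3$ to $\tau(S)$. There are at most two such $l$, and Lemma~\ref{lem:restr} concludes the proof.
\end{proof}

Proposition~\ref{prop:split} loses a power of $\Lambda$, so we can afford to use it only a bounded number of times in succession. The following estimate can be iterated.

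\begin{prop}\label{prop:three}
There is an absolute constant $C_2$ such that, with $\eta:=\Lambda^{-C_2}$, the following holds. If the total mass of the lists $S$ and $S'$ is at most $\eta m_l$, then the list $(S,l,S')$ has cost at most $3.1\max\big(\kappa(S),\kappa(S')\big)$.
\end{prop}

\begin{proof}
Consider a $b$-confined chain with at least two bodies. Put $y_l=0$ and assume that the body nearest to $l$ lies to the right, at distance $x$. Then $a_l\le(1+\delta)\eta m_l/x^2$. Apply Lemma~\ref{lem:window} to $S'$ with $w=\delta x$ and $\omega=\eta m_l$. Inequality \eqref{eq:balance} becomes
\[
\frac{1-\delta}{(1+\delta)^2}\,\frac{m_l}{x^2}\le(1+\delta)bx+C\delta^{-2}\Lambda^3\eta\,\frac{m_l}{x^2}.
\]
Choose $C_2$ so that $\eta\le\delta$ and $C\delta^{-2}\Lambda^3\eta\le\delta$. Then $m_l/x^3\le1.01\,b$. It follows that $s_l\le b$, and that $\tau(S)$ and $\tau(S')$ are at most $(1+\eta)m_l/x^3\le1.02\,b$. Now apply Lemma~\ref{lem:restr}.
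\end{proof}

\section{The choice of the cyclic order}\label{sec:order}

In this section we prove the following result.

\begin{thm}\label{thm:order}
Any $n$ bodies with positive masses admit at least $n!\,\Lambda^{-Cn}$ cyclic orders of cost at most $\Lambda^Cn^2$.
\end{thm}

Whenever we consider a set of $N\le n$ bodies, we number them so that $m_1\ge\dots\ge m_N$, and we write $M$ for their total mass. Choose $K$ maximising $km_k$, and call the first $K$ bodies the \emph{head} of the set. Since $m_k\le Km_K/k$ for all $k$,
\begin{equation}\label{eq:head}
M\le\Lambda Km_K .
\end{equation}
By Proposition~\ref{prop:split}, splitting at the head costs a factor of at most $\Lambda^{C_1+2}K^2$. It provides at least $K$ gaps, among which the other bodies may be distributed as we please.

In each construction below, the final order determines the contents of the gaps, so different choices give different orders.

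\subsection{Narrow sets and steep sets}

\begin{defn}
Let $1\le N\le n$. A set is \emph{$N$-narrow} if it has at most $N$ bodies and can be partitioned into at most $63$ pieces, in each of which the ratio of any two masses is at most $N/\eta$. A set is \emph{steep} if $\sum_{j>k}m_j\le\eta m_k$ for each of its bodies with $k\le63$. The empty set is both narrow and steep.
\end{defn}

\begin{lem}\label{lem:dec}
Every set $P$ of $N\ge1$ bodies is the disjoint union of a steep set and an $N$-narrow set.
\end{lem}

\begin{proof}
Put $t_k=\sum_{j\ge k}m_j$, with $t_{N+1}=0$. Let $k_1=1$. For $r\le63$, and as long as $k_r\le N$, let $k_{r+1}$ be the least $k>k_r$ with $t_k\le\eta m_{k_r}$. If $k_r<k<k_{r+1}$, then $m_k\le m_{k_r}$ and $Nm_k\ge t_k>\eta m_{k_r}$. Hence these bodies form an $N$-narrow set. In its complement the heaviest bodies are $k_1,k_2,\dots$, and the bodies following $k_r$ have total mass at most $t_{k_{r+1}}\le\eta m_{k_r}$. So the complement is steep.
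\end{proof}

\begin{lem}\label{lem:narrow}
There is an absolute constant $C_3$ such that every $N$-narrow set $B$ has at least $|B|!\,\Lambda^{-C_3|B|}$ orders of cost at most $\Lambda^{C_3}N^2$.
\end{lem}

\begin{proof}
We use induction on the number of pieces, allowing the constant to grow at each of the at most $63$ steps. The empty set is trivial. Divide the bodies into \emph{classes} according to the value of $\lfloor\log_2m_i\rfloor$. The number of non-empty classes is at most
\[
\nu:=63\lceil\log_2(n/\eta)+2\rceil\le C\Lambda .
\]

\emph{Case 1: $M\ge\nu\Lambda m_1$.} By \eqref{eq:head}, the head has $K\ge\nu$ bodies. Put $g=\lfloor K/\nu\rfloor\ge K/(2\nu)$. Order the head arbitrarily. Order what remains of each class arbitrarily, and cut it into $g$ lists of prescribed lengths at most $\lceil N/g\rceil\le4\nu N/K$. Place these lists in distinct prescribed gaps of the head. Within a class the masses differ by a factor less than $2$, so by Proposition~\ref{prop:split} each gap has cost at most $\Lambda^{C_1}(8\nu N/K)^2$. The total cost is at most
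\[
\Lambda^{C_1+2}K^2\cdot\Lambda^{C_1}(8\nu N/K)^2\le\Lambda^CN^2 .
\]
We have freely ordered at most $\nu+1$ sets which partition $B$. This gives at least $|B|!\,(\nu+1)^{-|B|}$ orders.

\emph{Case 2: $M<\nu\Lambda m_1$.} Place the heaviest body in the middle. To its left place the rest of its piece, in any order. The masses in this list are at least $\eta m_1/N$, so its cost is at most $\Lambda^{C_1}(\nu\Lambda N/\eta)^2$. To the right place the other pieces, in an order given by the induction hypothesis. Splitting at the heaviest body costs a further factor $\Lambda^{C_1}(\nu\Lambda)^2$. The total cost is at most $\Lambda^CN^2$. If the two sides contain $N'$ and $N''$ bodies, the number of orders is at least $N'!\,N''!\,\Lambda^{-CN''}\ge|B|!\,3^{-|B|}\Lambda^{-C|B|}$.
\end{proof}

\begin{lem}\label{lem:steep}
Every steep set of $N\ge1$ bodies has at least $N!\,\Lambda^{-CN}$ orders of cost at most $LN^2$, where $L=\max(3.1^6,\Lambda^{C_3})$.
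\end{lem}

\begin{proof}
We prove by induction on $N$ that the number $G$ of such orders satisfies
\begin{equation}\label{eq:count}
G\ge N!\,\exp\Big(-N\Big(A\log\Lambda+\frac{\log N}{\Lambda}\Big)\Big),
\end{equation}
where $A=\max(C_3+1,7)$. This suffices, because $\log N\le\Lambda$.

Place the bodies $1,\dots,\min(N,63)$ at the nodes of a binary tree with six levels, the children of $k$ being $2k$ and $2k+1$. Order them by listing recursively the left subtree, the node, and the right subtree. Insert the remaining bodies, in any manner, into the gaps of this list, and regard the gaps as the leaves of the tree. Everything below the node $k$ has index greater than $k$, and hence total mass at most $\eta m_k$. By Proposition~\ref{prop:three}, the cost of the whole list is at most $3.1^6$ times the largest cost of a gap.

If $N\le63$, the gaps are empty. We obtain one order of cost at most $L$, and \eqref{eq:count} holds because $N!\le\Lambda^{6N}$.

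If $N\ge64$, there are $64$ gaps. Divide the remaining $N-63$ bodies arbitrarily into $32$ parts $P$, of prescribed sizes at most $\lceil(N-63)/32\rceil\le N/32$. By Lemma~\ref{lem:dec}, each non-empty part is the union of a $|P|$-narrow set $B$ and a steep set. Give these two sets a gap each, and order them by Lemma~\ref{lem:narrow} and by the induction hypothesis. Every gap then has cost at most $L(N/32)^2$. Since
\[
3.1^6<888<32^2,
\]
the total cost is at most $LN^2$.

To count the choices, we use the inequality $\binom rk\le\Lambda^k(1+1/\Lambda)^r\le\Lambda^ke^{r/\Lambda}$. Since $\log|P|\le\log N-3$ and $A\ge C_3+1$, the number of ways of filling the two gaps assigned to $P$ is at least
\[
|P|!\,\exp\Big(-|P|\Big(A\log\Lambda+\frac{\log N-2}{\Lambda}\Big)\Big).
\]
There are $(N-63)!/\prod|P|!$ choices of the parts. Hence
\[
G\ge(N-63)!\,\exp\Big(-(N-63)A\log\Lambda-\frac{N(\log N-2)}{\Lambda}\Big).
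\]
Finally, $N!/(N-63)!=63!\binom N{63}\le\Lambda^{63A}e^{N/\Lambda}$, and \eqref{eq:count} follows.
\end{proof}

\subsection{Arbitrary masses}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
We first show that any set of $N\le n$ bodies, $N\ge1$, has at least $N!\,\Lambda^{-CN}$ linear orders of cost at most $\Lambda^CN^2$. Order its head, of $K$ bodies, arbitrarily. Divide the other bodies arbitrarily into $g=\lceil K/2\rceil$ parts of prescribed sizes at most $N/g\le2N/K$. Split each part as in Lemma~\ref{lem:dec}. Since $2g\le K+1$, each of the resulting sets can be given its own gap. We order them by Lemmas~\ref{lem:narrow} and~\ref{lem:steep}. The cost is at most
\[
\Lambda^{C_1+2}K^2\cdot L\,(2N/K)^2\le\Lambda^CN^2 .
\]
A part $P$ can be arranged in at least $|P|!\,2^{-|P|}\Lambda^{-C|P|}$ ways. So the number of orders is at least $K!\,(N-K)!\,2^{-N}\Lambda^{-CN}\ge N!\,4^{-N}\Lambda^{-CN}$.

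Now take all $n$ bodies, and place their head, of $K$ bodies, in any cyclic order. Divide the others arbitrarily into $K$ parts of prescribed sizes at most $n/K$, one for each gap, and order each part as above. The cost is at most $\Lambda^{C_1+2}K^2\cdot\Lambda^C(n/K)^2$. The number of cyclic orders obtained is at least $(K-1)!\,(n-K)!\,\Lambda^{-Cn}\ge n!\,4^{-n}\Lambda^{-Cn}$.
\end{proof}

\section{Variational setting: existence of local minima}\label{sec:var}

\begin{thm}\label{thm:min}
There is an absolute constant $c_0>0$ with the following property. Let $m_0+\mu=1$, and let a cyclic order of the satellites have cost $\kappa$ with $\kappa\mu\le c_0$. Then $F$ has a local minimum at which the satellites surround the body $0$ in this order and the hypotheses of Proposition~\ref{prop:crit} hold.
\end{thm}

\subsection{A convex auxiliary problem}

Number the satellites in the given cyclic order, and write $q_j-q_0=e^{u_j}(\cos\theta_j,\sin\theta_j)$, with $\theta$ in
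\[
\Theta=\{\theta\in\R^n:\theta_1<\dots<\theta_n<\theta_1+2\pi\}.
\]
We extend the indices to $\Z$ by $\theta_{j+n}=\theta_j+2\pi$, $u_{j+n}=u_j$ and $m_{j+n}=m_j$. The mass $m_0$ keeps its meaning when it appears outside a sum over satellites. In these coordinates
\[
F=m_0\sum_{j=1}^nm_j\psi(u_j)+W(u,\theta),\qquad W(u,\theta)=\sum_{1\le i<j\le n}m_im_j\,w(u_i,u_j,\theta_i-\theta_j),
\]
where $\psi(u)=\phi(e^u)$ and
\begin{equation}\label{eq:w}
w(u,u',t)=\phi(r),\qquad r^2=e^{u+u'}\big(2\cosh(u-u')-2\cos t\big).
\end{equation}
We have $\psi'(0)=0$ and $\psi''\ge2$. Since $\kappa\ge1$, we may assume that $m_0\ge1/2$, so that $m_0\psi''\ge1$.

Write $\|t\|$ for the distance from $t$ to $2\pi\Z$, and $w_u$ for the derivative of $w$ in its first argument. The following lemma is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:kernel}
There are an absolute constant $\eps\in(0,1)$ and a function $f(u,u',t)=-f(u',u,-t)$ such that the following hold for $|u|,|u'|\le\eps$.
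\begin{enumerate}
\item[(a)] If $\|t\|>0$ and $|u-u'|\le\eps\|t\|$, then $r\ge c\|t\|$ and
\[
|Dw|\le C\|t\|^{-2},\qquad|D^2w|\le C\|t\|^{-3},\qquad w_{tt}\ge\|t\|^{-3}-C .
\]
\item[(b)] If $t\ne0$ and $|u-u'|\le\eps|t|$, then
\[
\big|\,t|t|f-1\big|\le\delta,\qquad|f_t|+\eps|f_u|\le2(1+\delta)|t|^{-3}.
\]
\item[(c)] The function $e(u,u',t)=-w_t(u,u',t)-\sum_{p\in\Z}f(u,u',t+2\pi p)$ extends to a smooth function, $2\pi$-periodic in $t$, which vanishes at $t=0$.
\end{enumerate}
\end{lem}

Put
\[
\sigma(\theta)=\max_i\sum_{1\le j\le n,\ j\ne i}m_j\|\theta_i-\theta_j\|^{-3}.
\]
For a small absolute constant $\sigma_0$, let $\Omega$ be the set of $(u,\theta)\in\R^n\times\Theta$ such that $\sigma(\theta)\le\sigma_0$ and
\begin{equation}\label{eq:slope}
|u_i|\le\eps,\qquad|u_i-u_j|\le\eps\|\theta_i-\theta_j\|\qquad\text{for all }i,j .
\end{equation}
Each function $\|\theta_i-\theta_j\|$ is concave on $\Theta$. Hence $\Omega$ is a closed convex subset of $\R^{2n}$. It is compact modulo a common shift of the angles.

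We shall show that the minimum of $F$ on $\Omega$ is attained in the interior. The function $F$ is not convex, but it becomes so after adding a quadratic (proximal) term. For $\theta^*\in\Theta$, extended periodically as above, and $\lambda\in[0,1]$, put
\[
F_\lambda(u,\theta)=m_0\sum_{j=1}^nm_j\psi(u_j)+W(\lambda u,\theta)+\frac{C_4\mu}2\sum_{j=1}^nm_j(\theta_j-\theta_j^*)^2 .
\]

\begin{lem}\label{lem:convex}
The absolute constants $C_4\ge1$ and $\sigma_0>0$ can be chosen so that every $F_\lambda$ is strictly convex on $\Omega$.
\end{lem}

\begin{proof}
Consider a variation $(\dot u,\dot\theta)$ and a pair $i<j$, and put $t=\theta_i-\theta_j$. By Lemma~\ref{lem:kernel}(a), the second variation of $w(\lambda u_i,\lambda u_j,t)$ is at least
\[
(\|t\|^{-3}-C)\dot t^2-C\|t\|^{-3}\big(|\dot t|(|\dot u_i|+|\dot u_j|)+\dot u_i^2+\dot u_j^2\big)\ \ge\ -C\dot t^2-C\|t\|^{-3}(\dot u_i^2+\dot u_j^2).
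\]
Summing over the pairs, the second variation of $F_\lambda$ is at least
\[
(1-C\sigma_0)\sum m_j\dot u_j^2+(C_4-C)\mu\sum m_j\dot\theta_j^2 .\qedhere
\]
\end{proof}

\subsection{A priori bounds and the minimum}

\begin{lem}\label{lem:apriori}
Let $(u,\theta)\in\R^n\times\Theta$ be a critical point of $F_\lambda$ which satisfies \eqref{eq:slope}. Then, for all $i,j$,
\begin{equation}\label{eq:apriori}
\sigma(\theta)\le C_5\kappa\mu,\qquad|u_i|\le C_5\kappa\mu,\qquad|u_i-u_j|\le C_5\kappa\mu\,\|\theta_i-\theta_j\|,
\end{equation}
where $C_5$ is an absolute constant.
\end{lem}

\begin{proof}
For distinct $i,j\in\Z$ put $y_i=\theta_i$ and $f_{ij}=f(\lambda u_i,\lambda u_j,\theta_i-\theta_j)$. This is a periodic chain. Indeed, \eqref{K1} is the first inequality of Lemma~\ref{lem:kernel}(b). We obtain \eqref{K2} by integrating the second one along the segment from $(\lambda u_i,\theta_i)$ to $(\lambda u_{i+1},\theta_{i+1})$. This segment has slope at most $\eps$, and by convexity the hypothesis of (b), relative to the body $j$, holds along it.

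The contributions to $a_i$ of the periodic images of $i$ cancel in pairs. Hence the equation $\partial F_\lambda/\partial\theta_i=0$ and Lemma~\ref{lem:kernel}(c) give
\[
a_i=C_4\mu(\theta_i-\theta_i^*)-\sum_{j=1}^nm_j\,e(\lambda u_i,\lambda u_j,\theta_i-\theta_j)\qquad(i\in\Z).
\]
The function $e$ is Lipschitz, and $\theta^*_{i+1}>\theta^*_i$. Therefore $a_{i+1}-a_i\le(C_4+C)\mu\,d_{i,i+1}$, and the chain is $(C_4+C)\mu$-confined. By the definition of the cost, $\sigma(\theta)\le\max_is_i\le C\kappa\mu$.

The equation $\partial F_\lambda/\partial u_i=0$ reads
\[
m_0\psi'(u_i)=-\lambda\sum_{j\ne i}m_j\,w_u(\lambda u_i,\lambda u_j,\theta_i-\theta_j),
\]
with $j$ running over one period. By Lemma~\ref{lem:kernel}(a), this gives $|u_i|\le C\sigma(\theta)$.

Now subtract the equations for $i$ and $i+1$, and put $d=\theta_{i+1}-\theta_i$. For $j\not\equiv i,i+1$ modulo $n$, integrate along the same segment as before. Along it $\|\,\cdot-\theta_j\|$ is concave, so Lemma~\ref{lem:kernel}(a) applies, and the two values of $w_u$ differ by at most
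\[
Cd\big(\|\theta_i-\theta_j\|^{-3}+\|\theta_{i+1}-\theta_j\|^{-3}\big).
\]
The two remaining terms are bounded by $C(m_i+m_{i+1})\|d\|^{-2}\le C\sigma(\theta)d$. Since $m_0\psi''\ge1$, we get $|u_{i+1}-u_i|\le C\sigma(\theta)d$. Summing along the shorter arc between two satellites gives the last inequality of \eqref{eq:apriori}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Let $\Omega'$ be the closed set of points of $\R^n\times\Theta$ which satisfy \eqref{eq:apriori}. If $c_0$ is small, $\Omega'$ lies in the interior of $\Omega$.

For any $\theta^*\in\Theta$, the function $F_0$ is positive and tends to infinity at the boundary of $\R^n\times\Theta$ and at infinity. So it has a minimum on $\R^n\times\Theta$, at which $u=0$. By Lemma~\ref{lem:apriori}, this point lies in $\Omega'$. In particular $\Omega$ is not empty.

Let $z^*=(u^*,\theta^*)$ minimise $F$ on $\Omega$, and use this $\theta^*$ in the definition of $F_\lambda$. By Lemma~\ref{lem:convex}, $F_\lambda$ has a unique minimiser $z_\lambda$ on $\Omega$. These minimisers stay in a compact set, so by uniqueness they depend continuously on $\lambda$. We have just seen that $z_0\in\Omega'$. Whenever $z_\lambda$ is interior to $\Omega$, it is a critical point of $F_\lambda$, and Lemma~\ref{lem:apriori} places it in $\Omega'$. Thus the set of $\lambda$ with $z_\lambda\in\Omega'$ is open and closed in $[0,1]$, and $z_1\in\Omega'$.

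Finally, $F_1\ge F$ with equality at $z^*$, so $z_1=z^*$. Hence $z^*$ is interior to $\Omega$ and is a local minimum of $F$. By \eqref{eq:apriori} and the bound $r_{ij}\ge c\|\theta_i-\theta_j\|$, the hypotheses of Proposition~\ref{prop:crit} hold if $c_0$ is small enough.
\end{proof}

\section{The dominance threshold}\label{sec:proofs}

\subsection{Existence of stable relative equilibria}

\begin{proof}[Proof of Theorem~A]
Normalise the total mass to $1$. The hypothesis gives $\mu\le\Lambda^{-C}n^{-2}$. If the constant in Theorem~A is large enough, every cyclic order provided by Theorem~\ref{thm:order} satisfies $\kappa\mu\le c_0$. By Theorem~\ref{thm:min}, each of these orders is realised by a local minimum of $F$. Proposition~\ref{prop:crit} then gives the assertions on stability.
\end{proof}

\begin{rmk}
The same argument treats a prescribed cyclic order, under a stronger hypothesis. By Proposition~\ref{prop:split}, every cyclic order has cost at most $\Lambda^{C_1}(\mu/m_{\min})^2$, where $m_{\min}$ is the smallest mass. Splitting repeatedly at the heaviest body shows that the cost is also at most $(\Lambda^{C_1}n^2)^n$. Hence all $(n-1)!$ cyclic orders carry a spectrally stable relative equilibrium as soon as
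\[
\frac{m_0}{\mu}\ge\min\big\{\Lambda^C(\mu/m_{\min})^2,\ (n\Lambda)^{Cn}\big\}.
\]
\end{rmk}

\subsection{Optimality of the exponent}

\begin{proof}[Proof of Theorem~B]
Normalise the total mass to $1$, so that $m_0\ge1/2$. Let $m$ be the mass of a satellite, and put $d=m^{1/3}\le n^{-1/3}$.

Following \cite{Rob99}, we consider the sum of the squares of the eigenvalues of \eqref{eq:lin}. It equals $2\tr H-8n$, and it is non-positive by spectral stability. Since $\tr H=2n+\sum_{i<j}(m_i+m_j)r_{ij}^{-3}$, we obtain
\begin{equation}\label{eq:trace}
\sum_{1\le i<j}m\,r_{ij}^{-3}\le n,\qquad\sum_{j\ge1}r_{0j}^{-3}\le4n .
\end{equation}

Tile the plane by squares $Q$ of side $d$, and let $N_Q$ be the number of satellites in $Q$. Each pair in the same square contributes at least $2^{-3/2}$ to the first sum in \eqref{eq:trace}. Hence $\sum N_Q^2\le Cn$. Consequently, for $t\ge1$, at most $Ct^2n$ pairs of satellites are at distance at most $td$.

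We now estimate $\sum_{1\le i<j}m\,r_{ij}^{-2}$. The pairs with $r_{ij}\le d$ contribute at most $nd$, by \eqref{eq:trace}. Each dyadic range of distances between $d$ and $\sqrt n\,d$ contributes at most $Cnd$. The pairs with $r_{ij}>\sqrt n\,d$ contribute at most $nd$. The sum is therefore at most $C\Lambda nd$, and at least $n/2$ satellites satisfy
\begin{equation}\label{eq:good}
\sum_{j\ge1,\ j\ne i}m\,r_{ij}^{-2}\le C\Lambda d .
\end{equation}

The equations of a central configuration are $q_i=\sum_{j\ne i}m_jr_{ij}^{-3}(q_i-q_j)$. For $i=0$, together with \eqref{eq:trace} and H\"older's inequality, they give $|q_0|\le4^{2/3}nm\le2$. For a satellite satisfying \eqref{eq:good}, they give
\[
\big|(1-m_0r_{0i}^{-3})(q_i-q_0)+q_0\big|\le C\Lambda d .
\]
The function $h(r)=r-m_0r^{-2}$ maps $(0,\infty)$ onto $\R$, with $h'\ge1$ and $h(3)>2$. So such a satellite lies within distance $C\Lambda d$ of one of the two circles with centre $q_0$ and radii $h^{-1}(\pm|q_0|)\le3$.

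This neighbourhood of the two circles meets at most $C(\Lambda/d+\Lambda^2)\le C\Lambda/d$ squares. By the Cauchy--Schwarz inequality,
\[
\frac{n^2}4\le\frac{C\Lambda}{d}\sum_QN_Q^2\le\frac{C\Lambda n}{d}.
\]
Thus $m=d^3\le C\Lambda^3n^{-3}$, and the theorem follows from $m_0\ge1/2$.
\end{proof}

\appendix

\section{The pair interaction in polar coordinates}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Suppose first that $0<|t|\le\pi$, $|u|,|u'|\le1$ and $|u-u'|\le|t|$. By \eqref{eq:w},
\[
c|t|\le r\le C|t|,\qquad|D(r^2)|\le C|t|,\qquad|D^2(r^2)|\le C .
\]
This gives the bounds on $r$, $Dw$ and $D^2w$ in (a), with constants independent of $\eps$. Moreover
\[
-w_t=(r^{-3}-1)e^{u+u'}\sin t,\qquad w_{tt}=(1-r^{-3})e^{u+u'}\cos t+3r^{-5}e^{2(u+u')}\sin^2t .
\]

Now restrict to $0<|t|\le2t_0$, $|u|,|u'|\le\eps$ and $|u-u'|\le\eps|t|$. As $t_0$ and $\eps$ tend to $0$, we have uniformly
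\begin{equation}\label{eq:asym}
r=|t|(1+o(1)),\qquad-w_t=t|t|^{-3}(1+o(1)),\qquad w_{tt}=2|t|^{-3}(1+o(1)).
\end{equation}
Let $\chi$ be a smooth even function with values in $[0,1]$, equal to $1$ on $[-t_0,t_0]$ and to $0$ outside $(-2t_0,2t_0)$, with $|\chi'|\le2/t_0$. Define
\[
f(u,u',t)=-\chi(t)\,w_t(u,u',t)+(1-\chi(t))\,t|t|^{-3}.
\]
By \eqref{eq:asym}, in the region considered in (b),
\[
f=t|t|^{-3}(1+o(1)),\qquad f_t=-2|t|^{-3}(1+o(1)),\qquad|f_u|\le C|t|^{-3}.
\]
Here the term of $f_t$ containing $\chi'$ is $o(|t|^{-3})$, because $|\chi'|\le4/|t|$. Fixing $t_0<1$ and $\eps$ small enough proves (b). It also gives the lower bound on $w_{tt}$ in (a), since $w_{tt}$ is bounded for $\|t\|\ge2t_0$.

Finally, $e$ is $2\pi$-periodic in $t$ by definition, and for $0<|t|<2\pi-2t_0$,
\[
e=(1-\chi(t))\big(-w_t-t|t|^{-3}\big)-\sum_{p\ne0}\frac{t+2\pi p}{|t+2\pi p|^3}.
\]
The right-hand side extends smoothly across $t=0$ and vanishes there. This proves (c).
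\end{proof}

\end{document}
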